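\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{label=\rm{(\arabic*)}}
\usepackage[colorlinks, linktocpage, citecolor=blue, linkcolor=blue]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{mainprop}[maintheorem]{Proposition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\k}{\mathrm{k}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\CM}{\mathcal{C}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\SAut}{\mathrm{SAut}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Jac}{\mathrm{Jac}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\SVec}{\mathrm{SVec}}
\newcommand{\id}{\mathrm{id}}

\title[The Lie correspondence fails in $\Aut(\A^2)$]{Failure of the Lie correspondence for automorphisms of the affine plane}
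\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that, in characteristic zero, the ind-groups $\mathrm{Aut}(\mathbb{A}^2)$ and $\mathrm{SAut}(\mathbb{A}^2)$ have proper closed connected subgroups with the same Lie algebra as the whole group. In $\mathrm{SAut}(\mathbb{A}^2)$ such a subgroup can be residually nilpotent, although its Lie algebra is simple.

Over the complex numbers it can also be a maximal subgroup: the stabilisers of points of Calogero--Moser spaces give infinitely many non-isomorphic examples.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $\k$ be an algebraically closed field of characteristic $0$. Following Shafarevich \cite{Sha81}, the group $\Aut(\A^n)$ of polynomial automorphisms is viewed as an increasing union of algebraic varieties, that is, as an \emph{ind-group} (definitions are given in Section~\ref{Sec:Notation}). Its Lie algebra consists of the vector fields of constant divergence. The subgroup $\SAut(\A^n)$ of automorphisms of Jacobian $1$ has a simple Lie algebra, formed by the vector fields of divergence zero.

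A connected algebraic group has no proper closed subgroup with the same Lie algebra. The corresponding statement for ind-groups is \cite[Theorem 1]{Sha81}, and it was meant to reduce questions on $\Aut(\A^n)$ to calculations with vector fields. Furter and Kraft found that it does not hold for all ind-groups: in the group of automorphisms of $\A^3$ that fix one coordinate, the tame elements form a proper closed subgroup with the same Lie algebra \cite[Theorem 17.3.1]{FK}. Their example relies on the existence of wild automorphisms, and its Lie algebra is not simple.

It remained possible that the statement holds for the plane, where every automorphism is tame. Two of its consequences have indeed been proved by other means. Edo showed that the affine group is a maximal closed subgroup of $\Aut(\A^2)$ \cite{Edo}, and Blanc showed that $\SAut(\A^2)$ has no closed normal subgroup apart from $\{\id\}$ and itself \cite{Blanc}. As far as we know, no proper closed subgroup of either group was known to have the full Lie algebra. We prove that such subgroups exist, and that they can be very small:

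\begin{maintheorem}\label{Thm:Main}
There are closed connected subgroups
\[\SAut(\A^2)\supsetneq H_1\supseteq H_2\supseteq H_3\supseteq\cdots\]
with the following properties:
\begin{enumerate}
\item\label{Main1} $\Lie(H_r)=\Lie(\SAut(\A^2))$ for each $r\ge 1$.
\item\label{Main2} Each $H_r$ is normal in $H_1$, and $H_1$ is residually nilpotent.
\item\label{Main3} For each $d\ge 1$, there is $r\ge 1$ such that the identity is the only element of $H_r$ of degree at most $d$.
\end{enumerate}
Moreover, $\Aut(\A^2)$ has a proper closed connected subgroup whose Lie algebra is $\Lie(\Aut(\A^2))$.
\end{maintheorem}

Here and below, closedness refers to the inductive limit topology, as in \cite{Sha81,FK}.

The phenomenon is already visible with automorphisms of degree $2$. Arzhantsev, Kuyumzhiyan and Zaidenberg conjectured in \cite[\S5]{AKZ} that the closure of a group generated by finitely many $\Ga$-subgroups $\exp(\k\delta_i)$ contains a $\Ga$-subgroup $\exp(\k\delta)$ exactly when $\delta$ belongs to the Lie algebra generated by the $\delta_i$ (see \cite{KZ} for a general study of such groups). The following example shows that this condition is not sufficient, even on the plane.

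\begin{mainprop}\label{Prop:Four}
The four locally nilpotent vector fields
\[x^2\partial_y,\quad y^2\partial_x,\quad ((x+y)^2-1)(\partial_y-\partial_x),\quad ((x-y)^2+1)(\partial_y+\partial_x)\]
generate the Lie algebra $\Lie(\SAut(\A^2))$. The closure of the group generated by the four corresponding $\Ga$-subgroups contains no affine automorphism other than the identity.
\end{mainprop}

At the other extreme, a subgroup with the full Lie algebra can be maximal. For $\k=\CC$, the group $\SAut(\A^2)$ acts transitively on each Calogero--Moser space $\CM_n$, by a theorem of Berest and Wilson \cite{BW}. The stabiliser $G_n$ of a point is called a \emph{Dixmier group}. Berest, Eshmatov and Eshmatov proved that the $G_n$ are maximal subgroups and are pairwise non-isomorphic \cite[Theorem 1 and Corollary 1]{BEE}. They gave $G_n$ an ind-group structure which is not the one induced by $\Aut(\A^2)$. For this structure they proved that $G_1$ and $G_2$ are connected, and conjectured that every $G_n$ is.

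\begin{maintheorem}\label{Thm:Dixmier}
Let $\k=\CC$ and let $n\ge 2$. The Dixmier group $G_n$ is a closed connected subgroup of $\SAut(\A^2)$, and $\Lie(G_n)=\Lie(\SAut(\A^2))$.
\end{maintheorem}

All our subgroups are defined by letting automorphisms of the plane act on pairs of matrices that do not commute. This is possible because every automorphism of $\k[x,y]$ lifts uniquely to the free associative algebra $\k\langle x,y\rangle$ \cite{Cze,ML}. However, the lifting is not a morphism of ind-groups (see \cite[\S11]{BW} and \cite[Proposition 14.2.1]{FK}), so there is no formal reason for the stabiliser of a pair of matrices to be closed. The main step is to show that the lifting is nevertheless continuous:

\begin{mainprop}\label{Prop:Homeo}
The abelianisation map $\Aut(\k\langle x,y\rangle)\to\Aut(\A^2)$ is a homeomorphism.
\end{mainprop}

In particular, the two ind-group structures on $G_n$ have the same topology, so Theorem~\ref{Thm:Dixmier} also confirms the conjecture of \cite{BEE}.

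To prove Proposition~\ref{Prop:Homeo}, we show that if the lift $\varphi(t)$ of a family of automorphisms had a pole at $t=0$, then a suitably rescaled limit of $\varphi((1+s)t)\circ\varphi(t)^{-1}$ would be a non-trivial lift of the identity. Limits of this kind go back to Peterzil and Steinhorn \cite{PS}, and the rescaling is chosen by a maximal slope, as in \cite[Proposition 4.2]{Blanc}. An infinitesimal version, for commutative algebras, is used by Perepechko in \cite[\S3]{Per}.

\section{Notation and classical results}\label{Sec:Notation}
We identify $\Aut(\A^2)$ with the group of $\k$-algebra automorphisms of $\k[x,y]$, and write an element $f$ as $(f(x),f(y))$. Its \emph{degree} is the maximum of the degrees of $f(x)$ and $f(y)$. The same conventions apply to the free associative algebra $F=\k\langle x,y\rangle$. We denote by $\mathfrak{c}$ the kernel of the abelianisation $F\to\k[x,y]$. For a commutative ring $R$, the elements of $R$ are central in $R\langle x,y\rangle$.

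\begin{theorem}[\cite{Cze,ML}, see also {\cite[Theorem 6.9.3]{Cohn}}]\label{Thm:CML}
For every field $K$, the abelianisation induces a group isomorphism
\[\Aut_K(K\langle x,y\rangle)\xrightarrow{\ \simeq\ }\Aut_K(K[x,y]).\]
\end{theorem}

We write $\hat f$ for the preimage of $f$, and call it the \emph{lift} of $f$. Each $f\in\Aut(\A^2)$ is a product of affine and triangular automorphisms \cite{Jung}. If the product is reduced, then $\deg(f)$ is the product of the degrees of the factors \cite[Theorem 2.1]{FM}. Lifting or inverting each factor gives
\begin{equation}\label{Eq:Degree}
\deg(\hat f)=\deg(f)=\deg(f^{-1}).
\end{equation}

For $d\ge 1$, let $\Aut(\A^2)_{\le d}$ and $\Aut(F)_{\le d}$ be the sets of automorphisms of degree at most $d$. Both are affine varieties, with coordinates given by the coefficients of an automorphism and of its inverse. These filtrations define the two ind-group structures. A subset is \emph{closed} if it meets each of the varieties of the filtration in a Zariski closed set.

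A closed subgroup $H\subseteq\Aut(\A^2)$ is again an ind-group. Its identity component $H^\circ$ is a normal subgroup, open and closed in $H$ \cite[Proposition 2.2.1]{FK}. Its Lie algebra $\Lie(H)$ is the union of the Zariski tangent spaces of the varieties $H\cap\Aut(\A^2)_{\le d}$ at the identity. It is a Lie subalgebra of $\Lie(\Aut(\A^2))$, which is identified with the Lie algebra of vector fields of constant divergence \cite[Propositions 7.2.4 and 15.7.2]{FK}. Under this identification, $\Lie(\SAut(\A^2))$ is the Lie algebra $\SVec(\A^2)$ of vector fields of divergence zero.

We endow $\k[x,y]$ with the Poisson bracket
\[\{g,h\}=\partial_x(g)\partial_y(h)-\partial_y(g)\partial_x(h).\]
The map $g\mapsto\{g,\cdot\}$ is then a surjective homomorphism of Lie algebras from $\k[x,y]$ to $\SVec(\A^2)$, with kernel $\k$.

For $(a,b)\in\k^2\setminus\{0\}$ and $p\in\k[T]$, we define the vector field
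\[\delta_{a,b,p}=p(ax+by)\cdot(a\partial_y-b\partial_x).\]
It is equal to $\{h(ax+by),\cdot\}$, where $h\in\k[T]$ is any polynomial with $h'=p$. It is locally nilpotent, and its flow consists of the \emph{shears}
\begin{equation}\label{Eq:Shear}
\exp(c\,\delta_{a,b,p})=\big(x-cb\,p(ax+by),\ y+ca\,p(ax+by)\big),\quad c\in\k.
\end{equation}
Read in $F$, this formula defines an endomorphism that fixes $ax+by$, and whose inverse is obtained by changing the sign of $c$. So \eqref{Eq:Shear} also gives the lift of the shear. If a closed subgroup $H$ contains $\exp(\k\delta_{a,b,p})$, then so does $H^\circ$, and $\delta_{a,b,p}\in\Lie(H^\circ)$.

\section{Lie algebras generated by shears}
\subsection{Subalgebras of finite codimension}
The fact that subalgebras of finite codimension in a Lie algebra of vector fields are attached to points goes back to \cite{SP}; see \cite{AG} for Poisson brackets on symplectic manifolds. We need the following polynomial version, and include a proof.

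\begin{lemma}\label{Lem:FiniteCodim}
Let $L\subseteq\k[x,y]$ be a Lie subalgebra of finite codimension, such that the vector fields $\{g,\cdot\}$, $g\in L$, have no common zero in $\A^2$. Then $L=\k[x,y]$.
\end{lemma}
\begin{proof}
We write $R=\k[x,y]$ and
\[N=\{g\in R\mid \{g,R\}\subseteq L\}.\]
This vector space contains the kernel of the adjoint representation of $L$ on $R/L$, so it has finite codimension in $R$. It contains $\k$, and the identity
\[\{gh,u\}=\{g,hu\}+\{h,gu\}\]
shows that it is a subring of $R$. The annihilator of the finite-dimensional $N$-module $R/N$ is an ideal of $R$, contained in $N$ and of finite codimension. It therefore contains non-zero polynomials $\alpha\in\k[x]$ and $\beta\in\k[y]$. For each $u\in R$, we get
\[\alpha\,\partial_y(u)=-\{\alpha u,x\}\in L\quad\text{and}\quad\beta\,\partial_x(u)=\{\beta u,y\}\in L.\]
As $\partial_x$ and $\partial_y$ are surjective, $L$ contains the ideal $(\alpha,\beta)$.

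Let $J$ be the sum of all ideals of the ring $R$ that are contained in $L$. Its zero locus is finite. For $g\in L$, the space $J+\{g,J\}$ is contained in $L$. It is an ideal, since $u\{g,j\}=\{g,uj\}-j\{g,u\}$. Hence $\{g,J\}\subseteq J$.

Suppose that $J$ vanishes at a point $P$. By assumption, there are $g\in L$ and $u\in R$ such that $u(P)=0$ and such that $\delta=\{g,\cdot\}$ satisfies $\delta(u)(P)\ne 0$. Since the zero locus of $J$ is finite, $J$ contains an element $u^mv$ with $m\ge 1$ and $v(P)\ne 0$. Then $\delta^m(u^mv)$ belongs to $J$, but its value at $P$ is $m!\,\delta(u)(P)^m\,v(P)\ne 0$. This contradiction shows that $J=R$, whence $L=R$.
\end{proof}

\begin{proposition}\label{Prop:Generate}
Let $\chi\in\k[T,a,b]$ be a homogeneous polynomial of degree $n\ge 1$, monic in $T$ and without linear factor. Then $\SVec(\A^2)$ is generated, as a Lie algebra, by the vector fields $\delta_{a,b,p}$, where $(a,b)\in\k^2\setminus\{0\}$ and $p\in\k[T]$ is a multiple of $\chi(T,a,b)$.
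\end{proposition}
\begin{proof}
Let $L\subseteq\k[x,y]$ be the preimage of the Lie algebra generated by these vector fields. We check that Lemma~\ref{Lem:FiniteCodim} applies.

For $m>n$ and $(a,b)\ne 0$, choose $h\in\k[T]$ with $h'=mT^{m-1-n}\chi(T,a,b)$. Then $h(ax+by)$ is an element of $L$ with leading form $(ax+by)^m$. These powers span the space of homogeneous polynomials of degree $m$. By induction on the degree, every polynomial is congruent modulo $L$ to a polynomial of degree at most $n$. So $L$ has finite codimension.

At a common zero $(x_0,y_0)$ of the vector fields, we would have $\chi(ax_0+by_0,a,b)=0$ for all $(a,b)\ne 0$. The linear form $T-x_0a-y_0b$ would then divide $\chi$, which is excluded.
\end{proof}

\subsection{Four quadratic shears}
When $\chi=T^2-ab$, four of the above vector fields are enough.

\begin{lemma}\label{Lem:Four}
The vector fields $\delta_{a,b,T^2-ab}$, where $(a,b)$ is one of $(1,0)$, $(0,1)$, $(1,1)$, $(1,-1)$, generate the Lie algebra $\SVec(\A^2)$.
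\end{lemma}
\begin{proof}
Let $L\subseteq\k[x,y]$ be the preimage of the Lie algebra that they generate. We write $E=xy$, $A=x(E-1)$ and $B=y(E-1)$. Then $L$ contains $1$, $x^3$, $y^3$ and
\begin{align*}
(x+y)^3-3(x+y)&=x^3+y^3+3A+3B,\\
(x-y)^3+3(x-y)&=x^3-y^3-3A+3B.
\end{align*}
So $A,B\in L$. We calculate
\begin{align*}
\{A,B\}&=3E^2-4E+1, & \{A,\{A,B\}\}&=6EA-4A,\\
\{x^3,B\}&=3x^2(2E-1), & \{\{x^3,B\},B\}&=30EA+6x.
\end{align*}
The first line gives $EA\in L$, and the second one then gives $x\in L$. Exchanging $x$ and $y$, we find $y\in L$.

It follows that $L$ is stable under $\partial_x$ and $\partial_y$ and contains $x^3$, $x^2y$, $xy^2$, $y^3$. It thus contains all polynomials of degree at most $3$. The formulas
\[\{x^3,x^{m-1}y\}=3x^{m+1}\quad\text{and}\quad\{x^iy^j,y^2\}=2i\,x^{i-1}y^{j+1}\]
show that if $L$ contains all monomials of degree $m\ge 3$, then it contains those of degree $m+1$. Hence $L=\k[x,y]$.
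\end{proof}

\section{Lifts of families}
\subsection{Absence of poles}
The next result says that the lift of a formal family of automorphisms of the plane has no pole, although the affine and triangular factors of the family may have some.

\begin{proposition}\label{Prop:NoPole}
Let $f$ be an automorphism of the $\k[[t]]$-algebra $\k[[t]][x,y]$, and let $\varphi$ be its lift to $\k((t))\langle x,y\rangle$. Then $\varphi$ restricts to an automorphism of $\k[[t]]\langle x,y\rangle$.
\end{proposition}
\begin{proof}
We introduce a new variable $s$, and write $\Lambda_0=\k[[s,t]]$ and $\Lambda=\Lambda_0[\frac1t]$. The field $\k((t))$ is contained in $\Lambda$, and the substitution $t\mapsto(1+s)t$ gives a second embedding $\sigma\colon\k((t))\hookrightarrow\Lambda$. An exponent $\sigma$ indicates that $\sigma$ is applied to all coefficients. We consider
\[\psi=\varphi^\sigma\circ\varphi^{-1}\in\Aut_\Lambda(\Lambda\langle x,y\rangle),\]
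and denote by $u_1,\ldots,u_4$ the elements
\[\psi(x)-x,\quad\psi(y)-y,\quad\psi^{-1}(x)-x,\quad\psi^{-1}(y)-y.\]
Since $\psi$ becomes the identity when $s=0$, there is an integer $M\ge 0$ such that
\[u_i=\sum_{j\ge 1}\ \sum_{m\le M}q_{i,j,m}\,s^jt^{-m},\quad\text{with }q_{i,j,m}\in F.\]

The abelianisation of $\psi$ is $f^\sigma\circ f^{-1}$. Both $f^\sigma$ and $f$ are automorphisms of $\Lambda_0[x,y]$, and they agree modulo $t$. The abelianisation of each $u_i$ thus belongs to $t\Lambda_0[x,y]$, which means that
\begin{equation}\label{Eq:Commutator}
q_{i,j,m}\in\mathfrak{c}\quad\text{whenever }m\ge 0.
\end{equation}

We claim that in fact $q_{i,j,m}=0$ whenever $m\ge 0$. Suppose the contrary, and choose integers $\mu\ge 0$ and $\nu\ge 1$ such that
\[\frac{\mu}{\nu}=\max\Big\{\frac mj\ \Big|\ m\ge 0\text{ and }q_{i,j,m}\ne 0\text{ for some }i\Big\}.\]
The maximum exists, since $m$ takes only finitely many values in this set. We apply the substitution $(s,t)\mapsto(t^\mu s,t^\nu)$, which is a ring endomorphism of $\Lambda$, to the coefficients of $\psi$ and $\psi^{-1}$. This gives two mutually inverse automorphisms of $\Lambda\langle x,y\rangle$, and replaces $u_i$ with
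\[\sum_{j\ge 1}\ \sum_{m\le M}q_{i,j,m}\,s^jt^{\mu j-\nu m}.\]
In each non-zero term the exponent of $t$ is non-negative, and it is positive if $m<0$. The two new automorphisms therefore have their coefficients in $\Lambda_0$. Setting $t=0$, we obtain mutually inverse automorphisms $\psi_0$ and $\psi_0^{-1}$ of $\k[[s]]\langle x,y\rangle$. The elements $\psi_0^{\pm1}(x)-x$ and $\psi_0^{\pm1}(y)-y$ are
\[\sum_{\mu j=\nu m}q_{i,j,m}\,s^j,\quad i=1,\ldots,4.\]
In these sums $m$ is determined by $j$, so no cancellation occurs. By the choice of $\frac\mu\nu$, one of the four sums is non-zero, and thus $\psi_0\ne\id$. On the other hand, \eqref{Eq:Commutator} shows that the abelianisation of $\psi_0$ is the identity. This contradicts Theorem~\ref{Thm:CML} for the field $\k((s))$, and the claim is proved.

The claim says that $\psi$ is an automorphism of $\Lambda_0\langle x,y\rangle$ which is the identity modulo $t$. For $z\in\{x,y\}$, we write $\varphi(z)=t^ev$, where $e\in\mathbb{Z}$ and where $v\in\k[[t]]\langle x,y\rangle$ has a non-zero reduction $v_0\in F$ modulo $t$. The equality $\psi(\varphi(z))=\varphi^\sigma(z)$ reads
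\[\psi(v)=(1+s)^e\,v^\sigma.\]
Modulo $t$, this gives $v_0=(1+s)^ev_0$, so $e=0$. Hence $\varphi(x)$ and $\varphi(y)$ belong to $\k[[t]]\langle x,y\rangle$. The same argument applies to $\varphi^{-1}$, which is the lift of $f^{-1}$.
\end{proof}

\subsection{Comparison of the two topologies}
\begin{proof}[Proof of Proposition~\ref{Prop:Homeo}]
By Theorem~\ref{Thm:CML} and \eqref{Eq:Degree}, the abelianisation restricts, for each $d\ge 1$, to a bijective morphism of affine varieties
\[\pi\colon\Aut(F)_{\le d}\to\Aut(\A^2)_{\le d}.\]
It is enough to show that $\pi(Z)$ is closed for each closed subset $Z\subseteq\Aut(F)_{\le d}$.

Let $f_0$ be a point of the closure of $\pi(Z)$. By the curve selection lemma, there is a $\k((t))$-point $\varphi$ of $Z$ whose image is a $\k[[t]]$-point $f$ of $\Aut(\A^2)_{\le d}$ with value $f_0$ at $t=0$. Then $f$ is an automorphism of $\k[[t]][x,y]$ and $\varphi$ is its lift. By Proposition~\ref{Prop:NoPole}, the coefficients of $\varphi$ and $\varphi^{-1}$ belong to $\k[[t]]$. They satisfy the equations of $Z$, and so do their values at $t=0$. These values define a point of $Z$ whose image is $f_0$.
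\end{proof}

\section{Stabilisers of pairs of matrices}
A pair $(X,Y)\in\Mat_n(\k)^2$ defines an algebra homomorphism $\rho_{X,Y}\colon F\to\Mat_n(\k)$ that sends $x$ to $X$ and $y$ to $Y$. We associate to it the polynomial
\[\chi_{X,Y}(T,a,b)=\det(T\cdot\mathrm{I}_n-aX-bY),\]
which is homogeneous of degree $n$ and monic in $T$.

\subsection{Congruence subgroups}
For a two-sided ideal $I\subseteq F$, we define
\[G(I)=\{f\in\SAut(\A^2)\mid \hat f(u)-u\in I\text{ for each }u\in F\}.\]
The condition says that $\rho\circ\hat f=\rho$, where $\rho\colon F\to F/I$ is the projection. So $G(I)$ is a subgroup, and $\hat f(I)=I$ for each $f\in G(I)$. Moreover, $G(I)$ is normalised by every $g\in\Aut(\A^2)$ such that $\hat g(I)=I$.

\begin{lemma}\label{Lem:Congruence}
Let $(X,Y)\in\Mat_n(\k)^2$ and let $I$ be the kernel of $\rho_{X,Y}$.
\begin{enumerate}
\item\label{Cong1} For each $r\ge 1$, the group $G(I^r)$ is closed in $\SAut(\A^2)$.
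\item\label{Cong2} If $p\in\k[T]$ is a multiple of $\chi_{X,Y}(T,a,b)^r$, then $\exp(\k\delta_{a,b,p})\subseteq G(I^r)$.
\item\label{Cong3} If $\chi_{X,Y}$ has no linear factor, then $\Lie(G(I^r)^\circ)=\SVec(\A^2)$ for each $r\ge 1$.
\item\label{Cong4} If $\mathrm{I}_n,X,Y$ are linearly independent, the identity is the only affine automorphism in $G(I)$.
\item\label{Cong5} $\bigcap_{r\ge 1}G(I^r)=\{\id\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
\ref{Cong1}: An element $f\in\SAut(\A^2)$ belongs to $G(I^r)$ if and only if $\hat f(x)-x$ and $\hat f(y)-y$ belong to $I^r$. These are affine linear conditions on the coefficients of $\hat f$, so they define a closed subset of $\Aut(F)$. We conclude with Proposition~\ref{Prop:Homeo}.

\ref{Cong2}: By the Cayley--Hamilton theorem, the element $\chi_{X,Y}(ax+by,a,b)$ of $F$ belongs to $I$. Hence $p(ax+by)\in I^r$, and the result follows from \eqref{Eq:Shear}.

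\ref{Cong3}: This follows from \ref{Cong2} and from Proposition~\ref{Prop:Generate}, applied to $(\chi_{X,Y})^r$.

\ref{Cong4}: The assumption says that $I$ contains no non-zero element of degree at most $1$.

\ref{Cong5}: We fix $(x_0,y_0)\in\k^2$ and define $\rho\colon F\to\Mat_n(\k[s])$ by
\[\rho(x)=(1-s)X+sx_0\mathrm{I}_n,\qquad\rho(y)=(1-s)Y+sy_0\mathrm{I}_n.\]
Then $\rho(I^r)\subseteq s^r\Mat_n(\k[s])$, so $\rho$ vanishes on $\bigcap_rI^r$. Setting $s=1$, we find that the abelianisation of each element of $\bigcap_rI^r$ vanishes at $(x_0,y_0)$. As this point is arbitrary, $\bigcap_rI^r\subseteq\mathfrak{c}$. If $f$ belongs to all the groups $G(I^r)$, then $\hat f(x)-x$ and $\hat f(y)-y$ thus belong to $\mathfrak{c}$, which means that $f=\id$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:Four}]
Up to sign, the four vector fields are those of Lemma~\ref{Lem:Four}, so they generate $\SVec(\A^2)$. We apply Lemma~\ref{Lem:Congruence} to
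\[X=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad Y=\begin{pmatrix}0&0\\1&0\end{pmatrix},\]
for which $\chi_{X,Y}=T^2-ab$. The group $G(I)$ is closed, contains the four $\Ga$-subgroups and contains no affine automorphism other than the identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
Let $I$ be the kernel of $\rho_{X,Y}$, where
\[X=\begin{pmatrix}0&1&0\\0&0&1\\0&0&0\end{pmatrix},\qquad Y=\begin{pmatrix}0&0&0\\0&0&0\\1&0&0\end{pmatrix}.\]
The polynomial $\chi_{X,Y}=T^3-a^2b$ has no linear factor. We define
\[H_r=G(I^{r+1})^\circ\quad\text{for each }r\ge 1.\]
By Lemma~\ref{Lem:Congruence}, this is a decreasing sequence of proper closed connected subgroups of $\SAut(\A^2)$, which satisfies \ref{Main1} and has trivial intersection. For fixed $d$, the closed subsets $H_r\cap\Aut(\A^2)_{\le d}$ of the variety $\Aut(\A^2)_{\le d}$ are eventually constant. They are thus equal to $\{\id\}$ for $r$ large, which is \ref{Main3}.

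We now prove \ref{Main2}. For $f\in H_1$, the lift $\hat f$ preserves $I$, and so preserves all its powers. Hence $f$ normalises $G(I^{r+1})$ and its identity component $H_r$. Moreover, $\hat f(u)-u\in I^2$ for each $u\in F$. Applying this to each factor of a product of $j$ elements of $I$, we see that $\hat f$ acts trivially on $I^j/I^{j+1}$ for each $j\ge 1$. It also acts trivially on $F/I$. The image of $H_1$ in $\mathrm{GL}(F/I^r)$ therefore acts trivially on the successive quotients of a finite filtration, and is nilpotent. The kernel is $H_1\cap G(I^r)$, and these kernels have trivial intersection by Lemma~\ref{Lem:Congruence}\ref{Cong5}. So $H_1$ is residually nilpotent.

It remains to treat $\Aut(\A^2)$. For $\lambda\in\k^*$, let $\tau_\lambda=(\lambda x,\lambda^{-2}y)$, which has Jacobian $\lambda^{-1}$. The pair $(\lambda X,\lambda^{-2}Y)$ is conjugate to $(X,Y)$ by $\mathrm{diag}(\lambda^2,\lambda,1)$. Hence $\hat\tau_\lambda(I)=I$, and $\tau_\lambda$ normalises $H_1$. It follows that
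\[H=\{h\circ\tau_\lambda\mid h\in H_1,\ \lambda\in\k^*\}\]
is a connected subgroup of $\Aut(\A^2)$. It is proper, as $H\cap\SAut(\A^2)=H_1$. It is closed, being the preimage of $H_1$ under the morphism $f\mapsto f\circ\tau_{\Jac(f)}$. Its Lie algebra contains $\SVec(\A^2)$ and the vector field $x\partial_x-2y\partial_y$, of divergence $-1$. So it contains all vector fields of constant divergence.
\end{proof}

\subsection{Dixmier groups}
From now on, $\k=\CC$. For $n\ge 1$, the \emph{Calogero--Moser space} is the quotient
\[\CM_n=\{(X,Y)\in\Mat_n(\CC)^2\mid\mathrm{rank}(XY-YX+\mathrm{I}_n)=1\}/\mathrm{PGL}_n(\CC)\]
by simultaneous conjugation. It is a smooth irreducible affine variety of dimension $2n$, diffeomorphic to the Hilbert scheme of $n$ points of $\A^2$ (see \cite{Wilson} and \cite[\S3.2]{Nakajima}). This Hilbert scheme is smooth and irreducible. It contains a Zariski open subset isomorphic to $\A^{2n}$, formed by the ideals $(p(x),y-q(x))$ with $p$ monic of degree $n$ and $\deg(q)<n$. Hence $\CM_n$ is simply connected for the Euclidean topology.

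The lift of an element $f\in\SAut(\A^2)$ fixes $xy-yx$. The formula $f\cdot\rho_{X,Y}=\rho_{X,Y}\circ\hat f^{-1}$ thus defines an action of the abstract group $\SAut(\A^2)$ on $\CM_n$, by automorphisms of this variety. The action is transitive \cite{BW}, so the stabiliser $G_n$ of a point is well defined up to conjugation.

\begin{lemma}\label{Lem:DixmierLie}
The group $G_n$ is closed in $\SAut(\A^2)$. If $n\ge 2$, its Lie algebra is $\SVec(\A^2)$.
\end{lemma}
\begin{proof}
For $P\in\CM_n$, the point $f\cdot P$ depends algebraically on the coefficients of $\hat f^{-1}$. The lift of the stabiliser of $P$ is therefore closed in $\Aut(F)$, and $G_n$ is closed by Proposition~\ref{Prop:Homeo}.

To compute the Lie algebra, we are free to choose $P$. As $n\ge 2$, there are distinct numbers $x_1,\ldots,x_n\in\CC$ such that
\[c_i=\sum_{j\ne i}(x_i-x_j)^{-3}\ne 0\quad\text{for each }i.\]
Indeed, each $c_i$ is a non-zero rational function of $x_1,\ldots,x_n$. Let $X=\mathrm{diag}(x_1,\ldots,x_n)$, and let $Y$ be the matrix with $Y_{ii}=0$ and $Y_{ij}=(x_i-x_j)^{-1}$ for $i\ne j$. All entries of $XY-YX+\mathrm{I}_n$ are equal to $1$, so $(X,Y)$ defines a point $P\in\CM_n$. Expanding the determinant gives
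\[\chi_{X,Y}(T,1,b)\equiv\prod_{l=1}^n(T-x_l)+b^2\sum_{i<j}(x_i-x_j)^{-2}\prod_{l\ne i,j}(T-x_l)\pmod{b^3}.\]
The $n$ roots of $\chi_{X,Y}(T,1,b)$ in $\CC[[b]]$ are thus congruent to $x_i-c_ib^2$ modulo $b^3$, for $i=1,\ldots,n$. None of them is a polynomial of degree at most $1$ in $b$, so $\chi_{X,Y}$ has no linear factor. The stabiliser of $P$ contains $G(\ker\rho_{X,Y})$, and the result follows from Lemma~\ref{Lem:Congruence}\ref{Cong3}.
\end{proof}

\begin{lemma}\label{Lem:DixmierConnected}
For each $n\ge 1$, the group $G_n$ is connected.
\end{lemma}
\begin{proof}
We write $G=\SAut(\A^2)$, fix $P\in\CM_n$ and denote its stabiliser by $H$. We will give the set $G/H^\circ$ a topology for which
\[\eta\colon G/H^\circ\to\CM_n,\quad gH^\circ\mapsto g\cdot P\]
is a path-connected covering of $\CM_n$, the latter having its Euclidean topology. As $\CM_n$ is simply connected, $\eta$ is then bijective, which means that $H=H^\circ$.

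Say that a map from a topological space $S$ to $G$ is \emph{admissible} if it takes its values in some $\Aut(\A^2)_{\le d}$ and is continuous for the Euclidean topology. Products and inverses of admissible maps are admissible. The cosets of $H^\circ$ are open and closed in $H$, so we have the following property:
\begin{itemize}
\item[$(*)$] If $\alpha,\beta\colon S\to G$ are admissible and $\alpha(z)\cdot P=\beta(z)\cdot P$ for each $z\in S$, then the class of $\alpha(z)^{-1}\beta(z)$ in $H/H^\circ$ is locally constant on $S$.
\end{itemize}

We first construct local sections. By Jung's theorem, $G$ is generated by the countably many one-parameter groups $c\mapsto(x,y+cx^j)$ and $c\mapsto(x+cy^j,y)$, where $j\ge 0$. Each finite sequence $u_1,\ldots,u_m$ of these gives a morphism
\[w\colon\A^m\to G,\quad (c_1,\ldots,c_m)\mapsto u_1(c_1)\cdots u_m(c_m).\]
By \eqref{Eq:Shear}, the map $c\mapsto w(c)\cdot P$ is a morphism from $\A^m$ to $\CM_n$. The images of these countably many morphisms cover $\CM_n$. So one of them is dominant, and is a submersion at some point $c^0\in\A^m$. After replacing $w(c)$ with $w(c^0)^{-1}w(c^0+c)$, we may assume that $c^0=0$ and $w(0)=\id$. A local holomorphic section of the submersion, composed with $w$, then gives a Euclidean open neighbourhood $\Omega$ of $P$ and an admissible map $\theta\colon\Omega\to G$ such that $\theta(Q)\cdot P=Q$ for each $Q\in\Omega$. For $g\in G$, the map
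\[\theta_g\colon g\cdot\Omega\to G,\quad Q\mapsto g\,\theta(g^{-1}\cdot Q)\]
is again admissible and satisfies $\theta_g(Q)\cdot P=Q$.

The open sets $g\cdot\Omega$ cover $\CM_n$, and we have bijections
\[(g\cdot\Omega)\times H/H^\circ\to\eta^{-1}(g\cdot\Omega),\quad(Q,hH^\circ)\mapsto\theta_g(Q)hH^\circ.\]
By $(*)$, the transition functions between them are locally constant. Giving $H/H^\circ$ the discrete topology, we obtain a topology on $G/H^\circ$ that makes $\eta$ a covering.

Let $u$ be one of the above one-parameter groups and let $g\in G$. The map $c\mapsto u(c)gH^\circ$ from $\CC$ to $G/H^\circ$ is continuous. To see this, we apply $(*)$, locally on $\CC$, to the admissible maps $c\mapsto u(c)g$ and $c\mapsto\theta_{g'}(u(c)g\cdot P)$, for a suitable $g'\in G$. As these one-parameter groups generate $G$, the space $G/H^\circ$ is path-connected.
\end{proof}

Theorem~\ref{Thm:Dixmier} is the combination of Lemmas~\ref{Lem:DixmierLie} and~\ref{Lem:DixmierConnected}.

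\begin{thebibliography}{AKZ19}

\bibitem[AG90]{AG}
C.~J. Atkin and J.~Grabowski.
\newblock Homomorphisms of the Lie algebras associated with a symplectic manifold.
\newblock {\em Compositio Math.}, 76:315--349, 1990.

\bibitem[AKZ19]{AKZ}
I.~Arzhantsev, K.~Kuyumzhiyan, and M.~Zaidenberg.
\newblock Infinite transitivity, finite generation, and Demazure roots.
\newblock {\em Adv. Math.}, 351:1--32, 2019.

\bibitem[BEE14]{BEE}
Yu.~Berest, A.~Eshmatov, and F.~Eshmatov.
\newblock Dixmier groups and Borel subgroups.
\newblock arXiv:1401.7356, 2014.

\bibitem[Bla24]{Blanc}
J.~Blanc.
\newblock Topological simplicity of the group of automorphisms of the affine plane.
\newblock arXiv:2411.17143, 2024.

\bibitem[BW00]{BW}
Yu.~Berest and G.~Wilson.
\newblock Automorphisms and ideals of the Weyl algebra.
\newblock {\em Math. Ann.}, 318:127--147, 2000.

\bibitem[Coh85]{Cohn}
P.~M. Cohn.
\newblock {\em Free rings and their relations}.
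\newblock Academic Press, London, second edition, 1985.

\bibitem[Cze71]{Cze}
A.~J. Czerniakiewicz.
\newblock Automorphisms of a free associative algebra of rank 2. I, II.
\newblock {\em Trans. Amer. Math. Soc.}, 160:393--401, 1971, and 171:309--315, 1972.

\bibitem[Edo18]{Edo}
E.~Edo.
\newblock Closed subgroups of the polynomial automorphism group containing the affine subgroup.
\newblock {\em Transform. Groups}, 23:71--74, 2018.

\bibitem[FK18]{FK}
J.-P. Furter and H.~Kraft.
\newblock On the geometry of the automorphism groups of affine varieties.
\newblock arXiv:1809.04175, 2018.

\bibitem[FM89]{FM}
S.~Friedland and J.~Milnor.
\newblock Dynamical properties of plane polynomial automorphisms.
\newblock {\em Ergodic Theory Dynam. Systems}, 9:67--99, 1989.

\bibitem[Jun42]{Jung}
H.~W.~E. Jung.
\newblock \"Uber ganze birationale Transformationen der Ebene.
\newblock {\em J. Reine Angew. Math.}, 184:161--174, 1942.

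\bibitem[KZ24]{KZ}
H.~Kraft and M.~Zaidenberg.
\newblock Algebraically generated groups and their Lie algebras.
\newblock {\em J. London Math. Soc.}, 109:e12866, 2024.

\bibitem[ML70]{ML}
L.~G. Makar-Limanov.
\newblock Automorphisms of a free algebra with two generators.
\newblock {\em Funct. Anal. Appl.}, 4:262--264, 1970.

\bibitem[Nak99]{Nakajima}
H.~Nakajima.
\newblock {\em Lectures on Hilbert schemes of points on surfaces}, volume~18 of {\em University Lecture Series}.
\newblock Amer. Math. Soc., 1999.

\bibitem[Per26]{Per}
A.~Perepechko.
\newblock Neutral components of automorphism groups of (semi)rigid affine varieties.
\newblock arXiv:2609.10401, 2026.

\bibitem[PS99]{PS}
Y.~Peterzil and C.~Steinhorn.
\newblock Definable compactness and definable subgroups of o-minimal groups.
\newblock {\em J. London Math. Soc.}, 59:769--786, 1999.

\bibitem[Sha81]{Sha81}
I.~R. Shafarevich.
\newblock On some infinite-dimensional groups. II.
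\newblock {\em Izv. Akad. Nauk SSSR, Ser. Mat.}, 45:214--226, 1981.

\bibitem[SP54]{SP}
M.~E. Shanks and L.~E. Pursell.
\newblock The Lie algebra of a smooth manifold.
\newblock {\em Proc. Amer. Math. Soc.}, 5:468--472, 1954.

\bibitem[Wil98]{Wilson}
G.~Wilson.
\newblock Collisions of Calogero--Moser particles and an adelic Grassmannian.
\newblock {\em Invent. Math.}, 133:1--41, 1998.

\end{thebibliography}

\end{document}
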